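\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\NP}{\textsc{NP}}
\newcommand{\PSPACE}{\textsc{PSpace}}
\newcommand{\EXPSPACE}{\textsc{ExpSpace}}
\newcommand{\NEXP}{\textsc{NExpTime}}
\newcommand{\NEEXP}{\textsc{2NExpTime}}
\newcommand{\CB}{\textsf{CB-Reach}}
\newcommand{\CBR}{\textsf{CBR-Reach}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\prog}{\mathsf{Prog}}
\newcommand{\po}{\mathrel{\mathsf{po}}}
\newcommand{\hb}{\mathrel{\mathsf{hb}}}
\newcommand{\mo}{\mathsf{mo}}
\newcommand{\lemo}{\leq_{\mathsf{mo}}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\msg}{\mathsf{msg}}
\newcommand{\ts}{\mathsf{ts}}
\newcommand{\clk}{\mathsf{clk}}
\newcommand{\view}{\mathsf{view}}
\newcommand{\rd}{\mathsf{rd}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\rmw}{\mathsf{rmw}}
\newcommand{\enq}{\mathsf{enq}}
\newcommand{\deq}{\mathsf{deq}}
\newcommand{\cab}{\mathit{ab}}
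\newcommand{\cac}{\mathit{ac}}
\newcommand{\cbc}{\mathit{bc}}

\title{The Complexity of Context-Bounded Verification under Release/Acquire}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study context-bounded reachability for finite-state concurrent programs under the Release/Acquire semantics of C/C++. The problem is known to be undecidable with four contexts. If the number of read-modify-write operations (RMWs) is also bounded, it is decidable, and its complexity has been left between \NP{} and \NEXP.

We determine both the decidability threshold and the complexity. With three threads and three contexts, the problem is undecidable in general and \NEXP-complete when the RMWs are bounded or absent. With two threads or two contexts, it is \PSPACE-complete, even if the RMWs are unbounded. For a context bound in binary, the two complexities become \NEEXP{} and \EXPSPACE. The bounds for two threads extend to programs over the natural numbers with order tests, for which three threads are undecidable even without RMWs.
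\end{abstract}

\section{Introduction}

Under Sequential Consistency (SC), an execution of a concurrent program is an interleaving of its threads in which every read returns the latest value written. Programming languages give weaker guarantees. A central example is Release/Acquire (RA), the fragment of C/C++ in which all writes are releasing and all reads are acquiring \cite{LGV16}. Under RA, a thread may read an old value, unless it has already learned of a newer write to the same location. By reading a value, it learns everything that the writer knew. Since arbitrarily many old writes can remain readable, even finite-state threads give rise to an infinite-state system, and reachability is undecidable \cite{AAAK19,CP26}.

Context bounding \cite{QR05} is a standard way to make such problems manageable. It considers only the executions that consist of at most $k$ contexts, in each of which a single thread runs. Under Total Store Order (TSO), the resulting problem reduces to its SC counterpart \cite{ABP11}, and it is \PSPACE-complete even over an infinite ordered data domain \cite{AAFG24}.

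Less is known for RA. Abdulla, Arora, Atig and Krishna \cite{AAAK19} proved undecidability for four contexts, using an unbounded number of read-modify-write operations (RMWs). Recently, Conrado and Pavlogiannis \cite{CP26} showed that the problem is decidable when contexts and RMWs are both bounded. They obtain a \NEXP{} procedure and an \NP{} lower bound. \PSPACE-hardness is inherited from SC, so the main question is whether context-bounded analysis under RA can be done in polynomial space, as under SC and TSO. A second question is where undecidability begins when the RMWs are not bounded.

In this paper, we answer both questions. Table~\ref{tab:results} lists the results. In particular, the \NEXP{} upper bound of \cite{CP26} is optimal. Unless $\PSPACE=\NEXP$, there is therefore no polynomial-time translation from context-bounded reachability under RA to reachability of finite-state programs under SC, even for three contexts and no RMWs.

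\begin{table}[t]
\centering
\caption{Context-bounded reachability under RA. Every complexity is a completeness result. For $k\leq2$, the problem is \PSPACE-complete for any number of threads and RMWs.}
\label{tab:results}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{llll}
\hline
Threads & RMWs & $k\geq3$ fixed, or $k$ unary & $k$ binary\\
\hline
two & any & \PSPACE & \EXPSPACE\\
three or more & none or bounded & \NEXP & \NEEXP\\
three or more & unbounded & undecidable & undecidable\\
\hline
\end{tabular}
\end{table}

The lower bounds for three threads share one construction. A first thread guesses a word and sends it to a third thread along two routes, one direct and one through a second thread. Under RA, a relayed letter cannot overtake its direct copy. The third thread can thus treat direct letters as insertions into a queue and relayed letters as removals. It remains to prevent letters from being skipped. We do so by RMWs, by counting, or by increasing data values.

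The upper bound for two threads has two steps. First, we connect each event to the latest event of the other thread that it knows. This gives an ordered forest of depth at most $k$. If we generate the execution in a depth-first traversal of this forest, we only need to remember a few writes per level. Second, we treat the timestamps that order the writes as data, and store only the relative order of the timestamps of the remembered events.

\section{Related Work}

The closest works are \cite{AAAK19} and \cite{CP26}. The paper \cite{AAAK19} reduces from Post's correspondence problem and uses RMWs to prevent a reader from skipping writes. Our atomic channel follows this idea. The paper \cite{CP26} proves undecidability without RMWs when the contexts are unbounded, and an exponential bound on the size of witnesses when contexts and RMWs are bounded. Lemma~\ref{lem:small} is a version of the latter result and is not claimed as new. We prove it in order to have an explicit dependence on both bounds. The strong and weak variants of RA have decidable reachability without any bound \cite{LB22}, but they are different models.

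Decidability results for bounded analyses can often be explained by the width of the underlying graphs \cite{MP11}. The paper \cite{CP26mso} shows that RA is definable in monadic second-order logic, so that reachability is decidable over executions of bounded treewidth. The paper \cite{CSAP26} decides robustness by a polynomial-space search through executions of bounded pathwidth. Our algorithm is a search of the same kind. However, the executions in \cite{CSAP26} are close to SC, and their decompositions include the modification order. Our width bound covers all context-bounded executions of two threads and does not include this order.

We handle the modification order by timestamps and views, as in operational presentations of RA \cite{KHLVD17}, and break ties by thread identifiers, as in \cite{Lamport74}. From \cite{AAFG24} we take the observation that it suffices to store the order of data values, because the gaps between them can be enlarged afterwards. That paper also uses separator values to make each write readable only once, as our plain channel does.

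For finite-state processes with perfect FIFO channels, undirected cycles in the network are a known source of undecidability \cite{LMP08}. Our reduction realizes such a cycle within the causality constraints of RA. Detecting losses by first expanding a resource and later inverting the expansion goes back to \cite{Sch02}.

\section{Release/Acquire (RA)}\label{sec:ra}

A \emph{subword} of a word is a subsequence that need not be contiguous.

\paragraph*{Programs}
A program $\prog$ has threads $1,\dots,n$, a finite set $X$ of locations, and a finite set $V$ of values with $0\in V$. Each thread is a finite automaton with an initial state and a set of final states. A transition is labelled by a plain read $\rd(x,v)$, a plain write $\wt(x,v)$, or an RMW $\rmw(x,v,v')$, which reads $v$ from $x$ and writes $v'$ to it.

\paragraph*{Executions}
A \emph{skeleton} chooses for each thread a path from its initial state to a final state. Its \emph{events} are the occurrences of transitions on these paths, together with an \emph{initial write} of $0$ to each location. From now on, the words \emph{read} and \emph{write} both include RMWs. The skeleton also assigns to each read $e$ a \emph{source} $\src(e)$, which is a write to the same location of the value that $e$ reads.

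The \emph{program order} $\mathsf{po}$ orders the events of each thread along its path, and places the initial writes before all other events. The \emph{happens-before} relation $\mathsf{hb}$ is the transitive closure of $\mathsf{po}$ and all pairs $(\src(e),e)$. An \emph{execution} is a skeleton with a \emph{modification order} $\mo$, which totally orders the writes to each location. We write $\lemo$ for its reflexive version.

\paragraph*{RA Semantics}
Let $\msg(e)=e$ if $e$ is a write, and $\msg(e)=\src(e)$ if $e$ is a plain read. An execution is \emph{consistent} if the following hold.
\begin{description}
\item[(C1)] The relation $\mathsf{hb}$ is irreflexive.
\item[(C2)] Every RMW is the immediate $\mo$-successor of its source.
\item[(C3)] If $w$ is a write, $e$ accesses the same location and $w\hb e$, then $w\lemo\msg(e)$.
\end{description}
These conditions are equivalent to the usual four axioms \cite{LB22,CP26}. Indeed, (C3) is write coherence when $e$ is a write and read coherence when $e$ is a plain read, and read coherence for RMWs follows from (C2) and (C3). For every read $e$, the conditions imply:
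\begin{equation}\label{eq:last}
\text{no write $w$ to the location of $e$ satisfies }\src(e)\hb w\hb e.
\end{equation}
In particular, a read of a \emph{private} location, meaning one that only a single thread accesses, returns the last value written to it.

\paragraph*{The Reachability Problems}
An execution has \emph{at most $k$ contexts} if there is a map $\kappa$ from its non-initial events to $\{1,\dots,k\}$ that is non-decreasing along $\mathsf{hb}$, such that events with the same image belong to the same thread. Equivalently, the non-initial events can be listed, respecting $\mathsf{hb}$, in at most $k$ single-thread segments.

Given $\prog$ and $k$, the problem \CB{} asks whether $\prog$ has a consistent execution with at most $k$ contexts. The problem \CBR{} takes a further number $r$ in binary and also requires that there are at most $r$ RMW events.\footnote{The model of \cite{CP26} has no initial writes. Our upper bounds transfer to it by taking for $0$ a value that the program never uses. For the lower bounds, each thread first writes $0$ to its private locations and to the locations of the channels on which it sends.}

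\section{State Reachability for RA with Three Contexts}\label{sec:undec}

We show that three contexts suffice to simulate an automaton with a queue.

\begin{theorem}\label{thm:undec}
\CB{} is undecidable for every fixed $k\geq3$, already for three threads, six locations and four values.
\end{theorem}

We first implement channels in shared memory, then recall queue automata, and finally give the reduction. All three parts are reused in later sections.

\paragraph*{Channels}
A channel $c$ connects a sender thread to a different receiver thread. For each letter $a\in V\setminus\{0\}$, it provides a \emph{send} $c!a$ and a \emph{receive} $c?a$. These are sequences of operations on locations reserved for $c$, with no final state in the middle. We use two implementations.
\begin{center}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{lll}
\hline
 & $c!a$ & $c?a$\\
\hline
plain & $\wt(p,a);\ \wt(p,0)$ & $\rd(p,a);\ \rd(p,0)$\\
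atomic & $\wt(p,a);\ \wt(q,1)$ & $\rmw(p,a,0);\ \rd(q,0);\ \rmw(q,1,0);\ \rd(p,0)$\\
\hline
\end{tabular}
\end{center}
Let $s_j$ be the last event of the $j$-th send. The channel is \emph{faithful} in an execution if, whenever there is a $j$-th receive, there is also a $j$-th send and
\begin{description}
\item[(F1)] the two carry the same letter;
\item[(F2)] $s_j$ happens before the last event of the $j$-th receive, but not before its first event.
\end{description}

\begin{lemma}\label{lem:sound}
In a consistent execution, every atomic channel is faithful. On a plain channel, the received word is a subword of the sent word, and the channel is faithful if the two words have the same length.
\end{lemma}

For the converse direction, suppose that the received word equals the sent word. We give the $j$-th receive the following \emph{intended} sources. On a plain channel, it reads the two writes of the $j$-th send. On an atomic channel, its RMWs read these two writes. Each of its plain reads takes the receiver's latest RMW on that location, or the initial write if there is none. The intended $\mo$ lists the initial write and then the sender's writes in program order, with each RMW inserted directly after its source.

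\begin{lemma}\label{lem:complete}
Consider an execution in which every location is private or belongs to a channel. Assume that private locations behave sequentially, and that every channel has equal sent and received words and the intended sources and $\mo$. The execution is consistent if $\mathsf{hb}$ is irreflexive and, for every channel and every $j$,
\begin{description}
\item[$(*)$] no event of the $j$-th send happens before an event of the receiver that precedes the $j$-th receive.
\end{description}
\end{lemma}

The two lemmas are proved in Appendices~\ref{app:sound} and~\ref{app:complete}. Condition $(*)$ holds automatically for a \emph{direct handover}. By this we mean a message sent in some context $i$ and received in context $i+1$, where these two contexts communicate with each other on no other channel. A path violating $(*)$ would stay within the two contexts. It would leave context $i$ at the $j$-th or a later send, and thus enter context $i+1$ at the $j$-th or a later receive. From there it cannot reach an earlier event of the receiver.

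\paragraph*{Queue Automata}
A queue automaton $M$ is a finite automaton with an initially empty FIFO queue. Its transitions are labelled by $\enq(a)$ or $\deq(a)$ with $a\in\{1,2\}$. A run is accepting if it ends in a final state. It is a \emph{$T$-run} if it is accepting and has exactly $T$ enqueues and $T$ dequeues. We use the following standard simulation.

\begin{lemma}\label{lem:queue}
For every nondeterministic one-tape Turing machine $Z$ there is a constant $c$ such that, from an input $y$, one can compute in polynomial time a queue automaton $M$ with the following properties. If $M$ has an accepting run, then $Z$ accepts $y$. If $Z$ accepts $y$ within $t>|y|$ steps, then $M$ has a $T$-run for every $T\geq ct^2$.
\end{lemma}
\begin{proof}
The automaton keeps the configuration of $Z$ in its queue, in a binary block code, and rotates it once per step. After acceptance, it empties the queue. This takes $O(t^2)$ enqueues. An initial loop $\enq(1);\deq(1)$ pads the run to any larger number. \qed
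\end{proof}

\paragraph*{Reduction from Queue Automata}
The program $\prog(M)$ has values $0,1,2,\#$ and threads $A,B,C$. Its channels $\cab$, $\cac$ and $\cbc$ are named after their sender and receiver.
\begin{itemize}
\item Thread $A$ repeatedly chooses $a\in\{1,2\}$ and performs $\cac!a;\ \cab!a$. It finishes with $\cac!\#$.
\item Thread $B$ repeatedly chooses $a\in\{1,2\}$ and performs $\cab?a;\ \cbc!a$. It may stop after any number of iterations.
\item Thread $C$ follows the transitions of $M$, performing $\cac?a$ for $\enq(a)$ and $\cbc?a$ for $\deq(a)$. From a final state of $M$, it finishes with $\cac?\#$.
\end{itemize}

\begin{lemma}\label{lem:triangle}
\begin{enumerate}
\item[(i)] If the three channels are faithful in a consistent execution of $\prog(M)$, then $M$ has an accepting run.
\item[(ii)] If $M$ has a $T$-run, then $\prog(M)$ has a consistent execution with at most three contexts in which $A$ chooses $T$ letters and every message is received.
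\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $a_1,\dots,a_\ell$ be the letters chosen by $A$. By (F1) and the final $\#$, thread $C$ simulates exactly $\ell$ enqueues, and they carry $a_1,\dots,a_\ell$. By (F1) for $\cab$ and $\cbc$, its dequeues carry a prefix of this word. It remains to show that the $j$-th enqueue precedes the $j$-th dequeue, if the latter exists.

Let $s$ be the last event of the $j$-th send on $\cac$. It precedes the $j$-th send on $\cab$. By (F2) for $\cab$ and then for $\cbc$, it happens before the last event of the $j$-th dequeue. If the $j$-th enqueue came later, $s$ would happen before its first event. This contradicts (F2) for $\cac$.

(ii) Let $A$ choose the letters enqueued in the run, let $B$ relay all of them, and let $C$ follow the run. We use the intended sources and $\mo$. The schedule $A,B,C$ respects $\mathsf{hb}$, so $\mathsf{hb}$ is irreflexive and there are at most three contexts. The messages on $\cab$ and $\cbc$ are direct handovers.

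Consider a path from the $j$-th send on $\cac$ to thread $C$. It either enters $C$ at a receive on $\cac$ with index at least $j$, or it passes through $B$ and enters $C$ at a dequeue with index at least $j$. In a run of $M$, such a dequeue comes after the $j$-th enqueue. Hence $(*)$ also holds for $\cac$, and Lemma~\ref{lem:complete} applies. \qed
\end{proof}

With atomic channels, Lemmas~\ref{lem:sound}, \ref{lem:queue} and~\ref{lem:triangle} reduce the acceptance problem of Turing machines to \CB. This proves Theorem~\ref{thm:undec}. Note that the proof of (i) uses no context bound, and that it remains valid if the threads also access other locations.

\section{Analysis with Boundedly Many RMWs}\label{sec:bounded}

We now determine the complexity of \CBR. Without RMWs we use plain channels, which may lose messages. However, nothing is lost if a sender sends at most $T$ messages and its receiver receives at least $T$. The lower bounds depend on how large a number $T$ can be enforced in this way.

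\subsection{Lower Bound}

Consider $\prog(M)$ with plain channels, and let $m\in\N$. We extend the program so that every consistent execution satisfies:
\begin{equation}\label{eq:count}
\begin{gathered}
\text{$A$ chooses at most $2^m$ letters, and}\\
\text{$C$ simulates at least $2^{m+1}$ transitions of $M$.}
\end{gathered}
\end{equation}
By Lemma~\ref{lem:sound}, $C$ simulates at most $2^m$ enqueues and at most $2^m$ dequeues. Both numbers therefore equal $2^m$, and none of the three channels loses a message. The channels are then faithful, and $M$ has an accepting run by Lemma~\ref{lem:triangle}(i).

\paragraph*{Counting in Private Locations}
The first way to ensure \eqref{eq:count} is to give $A$ and $C$ binary counters in $O(m)$ private locations. The program has size polynomial in $|M|$ and $m$. A $2^m$-run of $M$ yields a consistent execution with three contexts, as in Lemma~\ref{lem:triangle}(ii).

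\paragraph*{Counting in Stages}
The second way uses further contexts. We organize the program as a sequence of \emph{stages}, where consecutive stages belong to different threads. Each thread performs its stages in order, and reaches a final state only after the last one. It keeps the stage number in its control state or in a private binary counter.

A stage \emph{passes} a word to the next stage by sending it, followed by $\#$, on a plain channel. The next stage receives letters up to and including a $\#$. For this purpose we use one additional channel for each ordered pair of threads that needs one. On each such channel, the numbers of markers $\#$ sent and received are equal. The subword embedding of Lemma~\ref{lem:sound} must therefore match the markers in order. Hence, in every consistent execution, a stage receives a subword of the word passed to it.

A \emph{doubling} stage passes on two letters $1$ for each letter it receives. A \emph{halving} stage passes on one letter $1$ for every two letters it receives. Markers are not counted. The extended program consists of the following $k=2m+6$ stages.
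\begin{enumerate}
\item A stage that passes on a single letter, followed by $m$ doubling stages. These stages alternate between $A$ and $B$, ending with $B$.
\item The code of $A$, of $B$ and of $C$ from $\prog(M)$, as three stages that communicate on $\cab$, $\cac$ and $\cbc$. Here $A$ chooses one letter for each letter it receives from the preceding stage, and $C$ passes on one letter for each transition of $M$ it simulates.
\item Then $m+1$ halving stages, followed by a stage that must receive one letter. These stages alternate between $B$ and $C$, starting with $B$.
\end{enumerate}
Losses only shorten words, so \eqref{eq:count} holds. Conversely, given a $2^m$-run of $M$, we execute the stages in order, one per context and without losses. All messages except those on $\cac$ are direct handovers. A path violating $(*)$ for $\cac$ would stay within the three middle stages, and the proof of Lemma~\ref{lem:triangle}(ii) excludes it. The execution is consistent by Lemma~\ref{lem:complete}.

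\begin{theorem}\label{thm:hard3}
For RMW-free programs with three threads, context-bounded reachability is
\begin{enumerate}
\item[(i)] \NEXP-hard for every fixed $k\geq3$;
\item[(ii)] \NEXP-hard for $k$ in unary, already with seven locations and four values;
\item[(iii)] \NEEXP-hard for $k$ in binary.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a nondeterministic Turing machine $Z$ with an exponential time bound $t$ in cases (i) and (ii), and a doubly exponential one in case (iii). Given an input $y$, take $M$ from Lemma~\ref{lem:queue} and choose $m=O(\log t)$ with $2^m\geq ct^2$. If $Z$ accepts $y$, then $M$ has a $2^m$-run. Otherwise it has no accepting run.

In cases (i) and (ii), $m$ is polynomial in $|y|$. For (i), we count in private locations. For (ii), we count in stages and keep the stage numbers in the control states. The only locations are then those of the $3+4$ plain channels. In case (iii), $m$ has polynomially many bits. We count in stages and keep the stage numbers in private binary counters. Each construction takes polynomial time. \qed
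\end{proof}

\subsection{\NEXP{} Upper Bound}

The matching upper bounds follow from the small-witness property of \cite[Lemma~4.3]{CP26}. A context can be shortened until its length is proportional to the number of its events that later contexts or RMWs depend on. We use the following form, which is proved in Appendix~\ref{app:small}.

\begin{lemma}\label{lem:small}
Let every thread have at most $N$ states, and let $S=N(|V|+1)^{|X|}$. If there is a consistent execution with at most $k$ contexts and at most $r$ RMWs, then there is one with at most $(2r+1)(S+1)^k$ non-initial events.
\end{lemma}

\begin{theorem}\label{thm:three}
\CBR{} is \NEXP-complete for every fixed $k\geq3$ and for $k$ in unary. It is \NEEXP-complete for $k$ in binary. The same holds for three threads and $r=0$.
\end{theorem}
\begin{proof}
The bound of Lemma~\ref{lem:small} is exponential for unary $k$ and doubly exponential for binary $k$. We guess an execution within this bound, together with its contexts, and check it in time polynomial in its size. Hardness is Theorem~\ref{thm:hard3}. \qed
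\end{proof}

If $r=0$ and both $k\geq3$ and $|X|\geq3$ are fixed, the same arguments give \NP-completeness. The bound of Lemma~\ref{lem:small} is then polynomial. For hardness, we take a polynomial-time machine $Z$ and keep the counters for \eqref{eq:count} in the control states.

\section{Analysis of Two Threads}\label{sec:two}

We show that for two threads the problem is decidable without any bound on the RMWs, in space polynomial in the size of the program and in $k$. We begin with the matching lower bounds.

\subsection{Lower Bound}

A single thread simulates a linear-space Turing machine by keeping one tape cell in each location. This gives \PSPACE-hardness with one context.

For binary $k$, fix a deterministic Turing machine that uses $s=2^{\mathrm{poly}(|y|)}$ cells on input $y$. We may assume that it accepts with its head on cell $1$ and then repeats this configuration forever. Let $\gamma_{i,t}\in\Gamma$ describe cell $i$ at time $t$, including the control state if the head is there. Cells $0$ and $s+1$ hold a border symbol. There is a fixed function $f$ with
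\begin{equation}\label{eq:cell}
\gamma_{i,t+1}=f(\gamma_{i-1,t},\gamma_{i,t},\gamma_{i+1,t})\qquad(1\leq i\leq s).
\end{equation}
Let $m=s\lceil\log_2|\Gamma|\rceil$, and let time start at $1$. There are at most $2^m$ configurations, so the machine accepts if and only if $\gamma_{1,2^m}$ contains the accepting state.

We use $k=2m+s+2$ stages that alternate between two threads, with stage numbers in private binary counters. An initial stage passes on one letter. It is followed by $m$ doubling stages, $s$ \emph{cell stages}, $m$ halving stages, and a stage that must receive one letter.

For $t=1,2,\dots$, the $i$-th cell stage receives a letter $(\gamma_{i-1,t},\gamma_{i,t})$, guesses $\gamma_{i+1,t}$, and passes on $(\gamma_{i,t},\gamma_{i+1,t})$. It checks the initial content $\gamma_{i,1}$ and, using its control state, equation~\eqref{eq:cell}. The first cell stage receives letters $1$ instead of pairs. For each of them it supplies the left border and guesses $\gamma_{1,t}$ itself. It also checks that its last guess for cell $1$ is accepting. The last cell stage uses the right border for $\gamma_{s+1,t}$. The program has polynomial size.

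In a consistent execution, the first cell stage receives at most $2^m$ letters and the last one passes on at least $2^m$. Cell stages preserve length, so nothing is lost between them. The guessed symbols thus form the accepting computation. Conversely, an accepting computation gives a loss-free execution with one context per stage. All its messages are direct handovers, so it is consistent by Lemma~\ref{lem:complete}.

\begin{theorem}\label{thm:hard2}
For RMW-free programs with two threads, context-bounded reachability is \PSPACE-hard for every fixed $k\geq1$, and \EXPSPACE-hard for $k$ in binary.
\end{theorem}

\subsection{\PSPACE{} Upper Bound}

Two obstacles prevent a direct simulation: (i) one thread may lag arbitrarily far behind the other, and (ii) the modification order relates writes that are far apart in the execution. We treat them in turn.

\subsubsection{Decomposition of Executions}
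The \emph{edges} of a skeleton are the \emph{successor edges}, from a non-initial event to the next event of its thread, and the \emph{source edges} $(\src(e),e)$. On non-initial events, $\mathsf{hb}$ is the transitive closure of the edges. A \emph{path decomposition} is a sequence of sets of events, called bags, such that each event occurs in a nonempty interval of bags and the two ends of each edge share a bag.

\begin{lemma}\label{lem:width}
The skeleton of a consistent execution with two threads and at most $k$ contexts has a path decomposition with bags of size at most $b=(4k+1)(|X|+1)$.
\end{lemma}
\begin{proof}
We may assume that there is a non-initial event. For such an event $e$, let $\pi(e)$ be the last event of the other thread that happens before $e$, if there is one. Since $\kappa(\pi(e))<\kappa(e)$, the map $\pi$ is the parent function of a forest. Giving the roots depth $1$, every event has depth at most $k$.

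If $e\po e'$ and $\pi(e)$ is defined, then $\pi(e')$ is defined and is equal to or later than $\pi(e)$. By induction on the depth of $e$, depth is therefore non-decreasing along each thread. Call the set of events with a given thread and a given depth a \emph{layer}. There are at most $2k$ layers, and each is an interval of its thread.

Order siblings by $\mathsf{po}$. Order the roots first by thread and then by $\mathsf{po}$. Let $e_1,\dots,e_L$ list the forest in preorder. This list has two properties.
\begin{enumerate}
\item[(a)] \emph{Each layer is listed in program order.} This is clear at depth $1$. Let $e\po e'$ lie in a deeper layer. Either they are siblings, or $\pi(e)\po\pi(e')$ lie in a common layer. In the second case, induction shows that the whole subtree of $\pi(e)$ is listed before $\pi(e')$.
\item[(b)] \emph{When $e$ is listed, $\pi(e)$ is the most recently listed event of its layer.} Indeed, all events listed between them are proper descendants of $\pi(e)$.
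\end{enumerate}

The \emph{frontier} of a set of events of one thread consists of its last event and, for each location, its last write to that location, as far as these exist. It has at most $|X|+1$ elements. We let the $i$-th bag contain
\begin{itemize}
\item the event $e_i$ and the initial writes,
\item the frontier of each layer $\Lambda$, and
\item the frontier of $\Lambda\cap\{e_1,\dots,e_{i-1}\}$ for each layer $\Lambda$.
\end{itemize}
Its size is at most $b$. The initial writes and the frontiers of whole layers occur in every bag. By (a), any other event $e_i$ occurs in an interval of bags that starts with the $i$-th.

We claim that every edge $(d,e_i)$ has $d$ in the $i$-th bag. This is clear if $d$ is initial. Suppose that $d$ belongs to the thread of $e_i$. Then $d$ is the last event before $e_i$ or, by \eqref{eq:last}, the last write to its location before $e_i$. If $d$ lies in an earlier layer, it belongs to the frontier of that whole layer. Otherwise, by (a), it belongs to the frontier of the listed part of the layer of $e_i$.

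Suppose finally that $d$ belongs to the other thread. Then $d=\src(e_i)$, and $d$ is equal to or earlier than $\pi(e_i)$. By \eqref{eq:last}, it is the last write to its location up to $\pi(e_i)$. If it lies in an earlier layer than $\pi(e_i)$, it belongs to the frontier of that whole layer. Otherwise, by (a) and (b), it belongs to the frontier of the listed part of the layer of $\pi(e_i)$. \qed
\end{proof}

\subsubsection{Timestamp Abstraction}
Next, we express the existence of a suitable modification order by conditions on single events and edges. A \emph{timestamp} is a triple in $\N\times\{0,\dots,n\}\times\N$. Timestamps are compared lexicographically. The first two components will identify a chain of RMWs, and the third a position in this chain.

An \emph{annotation} of a skeleton gives each event $e$ a number $\clk(e)\in\N$ and a timestamp $\view_e(x)$ for each $x\in X$. If $e$ accesses $x$, we write $\ts(e)=\view_e(x)$. The annotation is \emph{valid} if the following hold.
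\begin{description}
\item[(T1)] No two RMWs have the same source. All timestamps in the view of an initial write are $(0,0,0)$.
\item[(T2)] Every edge $(d,e)$ satisfies $\clk(d)<\clk(e)$, and $\view_d(x)\leq\view_e(x)$ for all $x$.
\item[(T3)] Every plain read $e$ satisfies $\ts(e)=\ts(\src(e))$.
\item[(T4)] For every RMW $e$, the timestamps $\ts(e)$ and $\ts(\src(e))$ agree in the first two components, and $\ts(e)$ is larger in the third.
\item[(T5)] Every plain write $e$ of a thread $t$ to a location $x$ has $\ts(e)=(\rho,t,0)$ with $\rho>0$. If there is an edge $(d,e)$, then $\rho$ exceeds the first component of $\view_d(x)$.
\end{description}

\begin{lemma}\label{lem:stamps}
A skeleton extends to a consistent execution if and only if it has a valid annotation.
\end{lemma}

The main point is that the conditions force different writes to a location to have different timestamps, and leave no other write between an RMW and its source. The proof is given in Appendix~\ref{app:stamps}.

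\begin{theorem}\label{thm:two}
For two threads, \CB{} and \CBR{} are \PSPACE-complete if $k\geq1$ is fixed or given in unary, and \EXPSPACE-complete if $k$ is given in binary. For $k\in\{1,2\}$, they are \PSPACE-complete for any number of threads.
\end{theorem}
\begin{proof}
Hardness is Theorem~\ref{thm:hard2}. If $k\leq2$, at most two threads have events. We guess them and check that the initial states of the others are final. By Savitch's theorem, it thus suffices to give a nondeterministic algorithm for two threads whose space is polynomial in $|\prog|$, $k$ and, for \CBR, the length of $r$.

\smallskip\noindent\emph{The algorithm.}
We guess the thread of each context, and then generate an annotated skeleton while keeping at most $b$ events \emph{active}. For an active event $e$, we store its transition and context, or its location if it is initial. We also store whether it is declared \emph{first} or \emph{last} in its thread, and whether it already has a predecessor, a successor, a source, and an RMW that reads from it. The middle components of its timestamps are stored explicitly.

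The other $2|X|+1$ numbers in the annotation of $e$ are treated as variables. We do not store their values. We store only a total preorder on the variables of all active events and the constant $0$, in which $0$ is least. The algorithm repeats the following steps in any order.
\begin{itemize}
\item \emph{Introduce an event.} Guess its description and extend the preorder to its variables. Check the parts of (T1)--(T5) that concern this event alone, and that its context belongs to its thread. A first event must leave the initial state, and a last event must enter a final state.
\item \emph{Add an edge $(d,e)$ between active events.} For a successor edge, the threads and the states must match, $d$ must not be last or have a successor, and $e$ must not be first or have a predecessor. For a source edge, $d$ must write the location and value that $e$ reads, and $e$ must have no source yet. If $e$ is an RMW, no other RMW may already read from $d$. In both cases, check (T2)--(T5) for the edge and, unless $d$ is initial, check $\kappa(d)\leq\kappa(e)$.
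\item \emph{Forget an event.} A non-initial event must be first or have a predecessor, and it must be last or have a successor. A read must have a source.
\end{itemize}
Using additional bits, we ensure that each initial write is introduced exactly once. We also ensure that each thread either has exactly one first event, or has no events and a final initial state. For \CBR, we count the RMWs up to $r$. The algorithm accepts when these requirements are met and no event is active. The space used is polynomial as required.

\smallskip\noindent\emph{Completeness.}
Given a consistent execution within the bounds, take a valid annotation from Lemma~\ref{lem:stamps} and a decomposition from Lemma~\ref{lem:width}. The algorithm moves through the bags, adds each edge as soon as both ends are active, and guesses the preorders induced by the annotation. All checks succeed.

\smallskip\noindent\emph{Soundness.}
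Along an accepting computation, we assign non-negative rationals to the variables so that the stored preorder is always the actual one. This is possible whenever an event is introduced, because the non-negative rationals are dense and have no maximum. At the end, we multiply all values by a common denominator. Every comparison checked by the algorithm then holds in $\N$.

Since $\clk$ increases along edges, the generated graph is acyclic. The successor edges of a thread thus form disjoint paths, each leading from a first event to a last event. There is only one first event, so they form a single path from the initial state to a final state. We have obtained a skeleton with at most $k$ contexts and a valid annotation. By Lemma~\ref{lem:stamps}, it extends to a consistent execution. \qed
\end{proof}

\section{Programs with an Infinite Data Domain}\label{sec:data}

In a \emph{data program}, every thread also has finitely many registers over $\N$, all initially $0$. A write stores a pair in $V\times\N$, and the initial writes store $(0,0)$. Each transition has a guard, which is a conjunction of atoms $\alpha=\beta$ and $\alpha+c<\beta$ with $c\in\N$ in binary. Here $\alpha$ and $\beta$ range over $0$, the registers before and after the transition, and the numbers that it reads and writes. An execution chooses all these numbers so that the guards hold and every read obtains the pair written by its source. Assignments, nondeterministic choices and the tests $\neq$ and $\leq$ can be expressed by guards and branching. A local step can be modelled as a read of an otherwise unused location.

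\begin{theorem}\label{thm:data}
Theorem~\ref{thm:two} also holds for data programs. For RMW-free data programs with three threads, \CB{} is undecidable for every fixed $k\geq3$, even if the guards only use $=$ and $<$.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:width} and~\ref{lem:stamps} do not depend on the values. In the algorithm, we give each event further variables for the registers before and after it and for the numbers it reads and writes. We check the initial values and the guard when an event is introduced. When an edge is added, we check that the corresponding variables at its two ends are equal. Following \cite{AAFG24}, we check only $\alpha<\beta$ for an atom $\alpha+c<\beta$. This preserves completeness. For soundness, we multiply the final assignment in $\N$ by $c_{\max}+1$, where $c_{\max}$ is the largest constant of the program. All comparisons are preserved, and every nonzero difference now exceeds $c_{\max}$. Hence the original guards hold.

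For undecidability, we implement a faithful channel without RMWs. For each channel, the sender has a register $g$ and the receiver has registers $h,h'$:
\begin{align*}
c!a:&\quad \text{increase $g$ strictly};\ \ \wt(p,(a,g));\ \ \wt(q,(0,g)),\\
c?a:&\quad \text{choose $h'>h$};\ \ \rd(p,(a,h'));\ \ \rd(q,(0,h));\ \ \rd(q,(0,h'));\ \ h:=h'.
\end{align*}
The register updates are part of the adjacent memory operations. Let $p_j,q_j$ be the writes of the $j$-th send and let $d_j$ be their number. Let $q_0$ be the initial write to $q$. Then $0=d_0<d_1<d_2<\cdots$, and $q_j$ is the only write to $q$ with number $d_j$.

Assume inductively that $h=d_{j-1}$ before the $j$-th receive. Its first read has a source $p_i$ with $i\geq j$, and its second read has the source $q_{j-1}$. By (C3), $q_j$ happens before neither of these reads. If $i>j$, then $q_j\po p_i$, a contradiction. Hence $i=j$, the third read has the source $q_j$, and afterwards $h=d_j$. This proves (F1) and (F2).

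For the converse direction, we take $d_j=j$ and the intended sources $p_j,q_{j-1},q_j$. The proof of Lemma~\ref{lem:complete} covers this channel as well. The reduction of Section~\ref{sec:undec} therefore applies. \qed
\end{proof}

\section{Conclusion}

We have classified context-bounded reachability under RA by the number of threads, the number of contexts and the use of RMWs. With two threads or two contexts, the problem is \PSPACE-complete for a unary context bound. With three of each, it is \NEXP-complete if the RMWs are bounded, and undecidable if they are unbounded or if the program uses ordered data.

Our undecidability proof for data programs needs the order to generate distinct values. We leave open whether \CBR{} is decidable for three or more threads when data can only be tested for equality and disequality.

\appendix

\section{Proof of Lemma~\ref{lem:sound}}\label{app:sound}

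On each location of a channel, (C3) implies that the initial write is first in $\mo$ and that the sender's writes are ordered as in $\mathsf{po}$.

\paragraph*{Plain Channels}
Suppose that there are $\ell$ sends. Let $w_0$ be the initial write and $w_1,\dots,w_{2\ell}$ the sender's writes. The source of a read happens before all later reads of the receiver. By (C3), the indices of the sources are therefore non-decreasing. Consecutive reads return different values, and the first returns a nonzero value. So the indices are positive and strictly increasing, and the received word is a subword of the sent word.

If there are $\ell$ receives, their sources are exactly $w_1,\dots,w_{2\ell}$. This gives (F1). The event $s_j=w_{2j}$ is the source of the last event of the $j$-th receive. By (C3), it does not happen before the first event, whose source is $w_{2j-1}$. This gives (F2).

\paragraph*{Atomic Channels}
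Let $p_j$ and $q_j=s_j$ be the writes of the $j$-th send. We show by induction that the RMWs of the $j$-th receive have the sources $p_j$ and $q_j$. They read nonzero values, so their sources are $p_i$ and $q_h$ for some $i,h\geq1$. By (C2), no two RMWs share a source. The induction hypothesis thus gives $i,h\geq j$. In particular, the $j$-th send exists.

By (C1), the source of $\rd(q,0)$ is the initial write or an RMW of an earlier receive. By (C2) and the induction hypothesis, this source is $\mo$-before $q_j$. By (C3), $q_j$ does not happen before $\rd(q,0)$, and hence not before the first event of the receive. If $i>j$, then $q_j\po p_i$, a contradiction. So $i=j$.

Likewise, the source of $\rd(p,0)$ is the initial write or an RMW that directly follows one of $p_1,\dots,p_j$ in $\mo$. If $h>j$, then $p_{j+1}$ is $\mo$-after this source. It also precedes $q_h$ and thus happens before $\rd(p,0)$, which contradicts (C3). So $h=j$. This completes the induction and establishes (F1) and (F2). \qed

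\section{Proof of Lemma~\ref{lem:complete}}\label{app:complete}

The argument applies to plain channels, atomic channels, and the channels of Section~\ref{sec:data}. Condition (C1) is assumed, and (C2) holds by the choice of $\mo$. Condition (C3) is immediate for private locations. Suppose that it fails on a location of a channel. Then there are an event $e$ and a write $w\hb e$ such that $w$ is strictly $\mo$-after $\msg(e)$.

In the intended $\mo$, a write of the sender happens before every write that follows it. So by (C1), $e$ belongs to a receive, say the $j$-th. The intended sources leave three possibilities for $w$.
\begin{enumerate}
\item It is a later RMW of the receiver. This contradicts (C1).
\item It belongs to the $i$-th send for some $i>j$. Since $e$ precedes the $i$-th receive, this contradicts $(*)$.
\item It is $s_j$, and $e$ precedes the event of the $j$-th receive that reads $s_j$.
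\end{enumerate}
In the last case, take a path of $\mathsf{po}$ pairs and source pairs from $s_j$ to $e$. Let $e'$ be its first event within the $j$-th receive, and let $d$ be the event before $e'$ on the path. By (C1), $e'$ is not later than $e$. Hence $d$ is either an event of the receiver before the $j$-th receive, or an intended source that is $\mathsf{po}$-before $s_j$. The former contradicts $(*)$ and the latter contradicts (C1). \qed

\section{Proof of Lemma~\ref{lem:small}}\label{app:small}

Take a consistent execution within the two bounds that has the fewest events, and fix its contexts. \emph{Mark} a non-initial event if it is an RMW, the source of an RMW, or the source of an event of another thread. A \emph{block} is a maximal interval of unmarked events in a context. We show that every block has fewer than $S$ events.

A \emph{cut} of a block is a position before, between or after its events. A location $x$ is \emph{live} at a cut if the block contains a write to $x$ before the cut, and the last such write is the source of all reads of $x$ between it and the cut. The \emph{summary} of the cut consists of the control state, the set of live locations, and the values of their last writes. There are at most $S$ summaries.

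\paragraph*{Shortening a Block}
Suppose that a block has at least $S$ events. Then two of its cuts have the same summary. We delete the nonempty set $D$ of events between them. The thread still follows a path from its initial state to a final state.

Let $e\notin D$ be a read of some location $x$ with source $w\in D$. Since $w$ is unmarked, $e$ is a plain read of the same thread, and it comes after $D$. By \eqref{eq:last}, $w$ is the last write to $x$ before the second cut. Any read $e'$ of $x$ between $w$ and that cut satisfies $w\hb e'$ and $\src(e')\hb e$. By (C3), we get $w\lemo\src(e')\lemo w$. So $x$ is live at the second cut, and therefore also at the first. Let $w'$ be the last write to $x$ before the first cut. It lies in the block and writes the same value as $w$.

For each such location $x$, we redirect the remaining reads of $w$ to $w'$, and we move $w'$ to the position that $w$ had in $\mo$. Put $\theta(w')=w$ for the moved writes, and $\theta(a)=a$ for all other remaining writes. The new modification order compares two writes as the old one compares their images under $\theta$.

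\paragraph*{Consistency}
The new source pairs belong to $\mathsf{po}$, so the new happens-before relation is contained in the old one. This preserves (C1) and the context bound. RMWs and their sources are neither deleted nor moved, and no deleted write lay between an RMW and its source. This preserves (C2).

For (C3), let $\mathsf{hb}$, $\mo$ and $\msg$ refer to the old execution, and let $\msg'$ refer to the new one. Since $w'\lemo w$ for each moved write, every remaining event $e$ satisfies
\[
\msg(e)\lemo\theta(\msg'(e)).
\]
Let $a\hb e$, where $a$ is a remaining write to the location of $e$. We must show $\theta(a)\lemo\theta(\msg'(e))$. If $a$ is not moved, this follows from $a\lemo\msg(e)$.

Now let $a=w'$ with $\theta(w')=w$. If $e$ lies between $w'$ and the first cut, then by liveness it is a plain read with source $w'$, and the claim holds. Otherwise, $e$ lies after $D$ in the same thread, or it belongs to another thread. In the second case, a path from $w'$ to $e$ first leaves the thread at a marked event, which lies after the block. In both cases $w\hb e$, so $w\lemo\msg(e)$ and the claim follows. The shorter execution is thus consistent, which contradicts minimality.

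\paragraph*{Counting Events}
Let $n_i$ be the number of events in context $i$, and put $L_i=2r+1+\sum_{j\geq i}n_j$. Another thread can read an event of context $i$ only in a later context. So context $i$ has at most $L_{i+1}-1$ marked events and at most $L_{i+1}$ blocks. It follows that $n_i\leq SL_{i+1}$, and hence $L_i\leq(S+1)L_{i+1}$. Since $L_{k+1}=2r+1$, the bound follows. \qed

\section{Proof of Lemma~\ref{lem:stamps}}\label{app:stamps}

\paragraph*{From Executions to Annotations}
Let the execution be consistent. By (C2), the modification order of a location splits into consecutive \emph{chains}. Each chain starts with an initial or plain write, its \emph{head}, and continues with RMWs that each read the preceding element. We number the chains from $0$, so that chain $0$ starts with the initial write. The write at position $i\geq0$ of chain $\rho$ gets the timestamp $(\rho,t,i)$, where $t$ is the thread of the head, or $0$ if the head is initial. Timestamps increase strictly along $\mo$.

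Let $\view_e(x)$ be the largest timestamp of a write to $x$ that equals $e$ or happens before $e$, and $(0,0,0)$ if there is none. Let $\clk$ number the events along a linear extension of $\mathsf{hb}$. By (C3), $\ts(e)$ is the timestamp of $\msg(e)$. Conditions (T1)--(T4) follow. For (T5), a plain write $e$ is the head of a chain with a positive number. By (C3), every write to its location that happens before $e$ lies in an earlier chain.

\paragraph*{From Annotations to Executions}
Let the annotation be valid. Nothing happens before an initial write, and $\clk$ increases along edges. This gives (C1).

Fix a location $x$. Starting from any write to $x$ and following sources, we reach an initial or plain write, which we call its head. By (T1), the writes with a given head form a single path of source edges. By (T4), the first two components of $\ts$ are constant along this path and the third increases strictly.

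Different heads differ in one of the first two components. Indeed, by (T1) and (T5), only the initial write has first component $0$. Heads of different threads differ in the second component. Of two heads of the same thread, the later one has a larger first component, by (T2) and (T5).

Thus $\ts$ is injective on the writes to $x$, and we define $\mo$ by comparing timestamps. Since the comparison is lexicographic, the writes with a given head form an interval of $\mo$, ordered along their path. This gives (C2).

Finally, let $w$ be a write to $x$ that happens before an access $e$ to $x$. If $w$ is initial, its timestamp is the least one. Otherwise there is a path of edges from $w$ to $e$, to which (T2) applies. In both cases $\ts(w)\leq\ts(e)$. By (T3) and the definition of $\msg$, we have $\ts(e)=\ts(\msg(e))$. This gives (C3). \qed

\end{document}
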